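\documentclass[conference]{IEEEtran}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bM}{{\boldsymbol{M}}}
\newcommand{\bG}{{\boldsymbol{G}}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\sgn}{{\sf sgn}}
\newcommand{\Alt}{{\sf Alt}}
\newcommand{\mult}{{\sf mult}}
\newcommand{\et}{{\emph{et al.}}}

\begin{document}

\title{On the Field Size of Reed-Solomon Codes With Constrained Generator Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The GM-MDS theorem, conjectured by Dau, Song, and Yuen and proved by Lovett and by Yildiz and Hassibi, states that every zero pattern satisfying the MDS Condition is realized by a generator matrix of an $[n,k]_q$ Reed-Solomon code once $q \geq n+k-1$. We lower this bound for all $n \geq k \geq 2$, with no further assumption on the pattern. A degree count shows that $q \geq n-1+\lfloor k(k-1)/n \rfloor$ is always enough. Our main result is that $q \geq n-1$ is enough whenever $n \geq 20k^{5/3}(\ln k)^{1/3}$. In this range the zero pattern costs nothing in field size: \emph{any} $n$ distinct points of the projective line, suitably ordered, can serve as the evaluation points. The proof merges the evaluation points in random blocks until the relevant determinant splits into linear factors in many variables, and then eliminates those variables by an alternating sum.
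\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The Field Size in the GM-MDS Theorem}

Let $\bM = (m_{i,t})$ be a $k \times n$ binary matrix and let $Z_i = \{t : m_{i,t} = 0\}$. A matrix $\bG = (g_{i,t})$ \emph{fits} $\bM$ if $g_{i,t} = 0$ for all $i$ and all $t \in Z_i$. A generator matrix of a Maximum Distance Separable (MDS) code can fit $\bM$ only if the \emph{MDS Condition}
\begin{equation}
\label{eq:mds}
|\cap_{i \in I} Z_i| \leq k - |I|
\end{equation}
holds for every nonempty set $I$ of rows. Dau, Song, and Yuen~\cite{DSY} conjectured that this condition is sufficient when $q \geq n+k-1$. They proved this for $(k-1)$-sets $Z_i$ that meet pairwise in at most one element. The full conjecture (Fig.~\ref{fig:gm}) was settled by Lovett~\cite{Lovett} and by Yildiz and Hassibi~\cite{YH}.

\begin{figure}[htb]
\centering
\fbox{\parbox{3.2in}{
\centerline{\bf GM-MDS Theorem}
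If $\bM$ satisfies the MDS Condition and $q \geq n+k-1$ is a prime power, then some $[n,k]_q$ Reed-Solomon code has a generator matrix that fits $\bM$.
}}
\caption{The GM-MDS Theorem~\cite{Lovett,YH}}
\label{fig:gm}
\end{figure}

Without any constraint, an (extended) Reed-Solomon (RS) code of length $n$ exists if and only if $q \geq n-1$. We ask how many of the $k$ additional field elements are really needed.

\subsection{Related Work}

\textbf{General Patterns.}
The GM-MDS Theorem yields codes for weakly secure data exchange and for simple multiple access networks~\cite{DSY}. It has since been applied to list decoding~\cite{BGM} and extended to other polynomial codes~\cite{BDG}. To our knowledge, $n+k-1$ remains the best published bound for arbitrary patterns. It is, for instance, the bound used in the recent work~\cite{HYH}.

\textbf{Special Patterns.}
Halbawi {\et}~\cite{HHYD} achieve $q \geq n+1$ when the rows have at most three different supports. Greaves and Syatriadi~\cite{GS} achieve $q \geq n$ when $|Z_1 \cap \cdots \cap Z_i| = k-i$ for all $i$, and $q \geq n+1$ when $|Z_i| \leq i-1$ for all $i$. In their two cases the underlying determinant is a product of differences of the variables.

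\textbf{Sparsest Balanced Generator Matrices.}
Here the pattern is chosen by the code designer. Song and Cai~\cite{SC} construct a balanced pattern that is realizable for $q \geq n + \lceil k(k-1)/n \rceil$, and Chen and Zhang~\cite{CZ} reach $q \geq n-1$ for $k \geq 3$ and $n \leq 2k$.

\subsection{Our Contribution}

We prove that, for \emph{every} $\bM$ satisfying the MDS Condition, some RS code over $\fq$ has a generator matrix fitting $\bM$ in each of the following cases.
\begin{itemize}
\item (Theorem~\ref{thm:all}) With $r = n-k$,
\[
q \geq n-1+\left\lfloor \frac{(k-1)\min\{k,\ r(r-1)\}}{n} \right\rfloor.
\]
\item (Theorem~\ref{thm:main}) $q \geq n-1$ and $n \geq 20k^{5/3}(\ln k)^{1/3}$.
\end{itemize}

The first bound is smaller than $n+k-1$ for all $n$ and $k$. At rate $R = k/n$ it replaces $(1+R)n$ by $(1+R^2)n$. For example, every admissible $40 \times 250$ pattern is realizable over $\mathbb{F}_{256}$, whereas $n+k-1 = 289$. The proof is a short refinement of the greedy argument in~\cite{SC}.

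The second bound is our main result. It holds even when the columns have on the order of $(k/\ln k)^{1/3}$ zeros each, in which case the greedy argument needs that many spare field elements. No RS code of length $n$ exists over a smaller field. Over a smaller prime field there is no $[n,k]$ linear MDS code at all, by Ball's theorem~\cite{Ball}, and the preprint~\cite{CH} gives the same conclusion in characteristic two for $k \neq 3$.

Both proofs take from~\cite{Lovett,YH} the fact that a certain determinant is a nonzero polynomial. The idea of identifying two evaluation points also appears in the induction of~\cite{Lovett}. The use of Vandermonde determinants to force distinct values is familiar from the polynomial method~\cite{ANR}.

\subsection{Definitions and Notation}

Throughout, $n \geq k \geq 2$, $[n] = \{1,\ldots,n\}$, and $\K$ is the algebraic closure of $\fq$. The RS code with distinct evaluation points $a_1,\ldots,a_n \in \fq \cup \{\infty\}$ consists of the vectors $(f(a_1),\ldots,f(a_n))$ with $f \in \fq[x]$ and $\deg f < k$. Here $f(\infty)$ is the coefficient of $x^{k-1}$. Such a code is MDS~\cite[Ch.~11]{MS}.

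For $F \in \K[\al_1,\ldots,\al_n]$ we write $\deg_t F$ for the degree in $\al_t$. We call $F$ \emph{$s$-assignable} if every $S \subseteq \K$ with $|S| \geq n+s$ contains distinct $a_1,\ldots,a_n$ such that $F(a_1,\ldots,a_n) \neq 0$.

Section~\ref{sec:criteria} gives two criteria for assignability. Section~\ref{sec:main} applies them to RS codes, and Section~\ref{sec:conclusion} lists what remains open.

\section{Nonvanishing of Polynomials at Distinct Points}
\label{sec:criteria}

The first criterion extends~\cite[Lemma 2]{SC} from the maximum degree to the average degree.

\begin{lemma}
\label{lem:greedy}
Let $F \in \K[\al_1,\ldots,\al_n]$ be nonzero.
\begin{itemize}
\item[(a)] If $\deg_t F \leq s+t-1$ for all $t$, then $F$ is $s$-assignable.
\item[(b)] If $\deg_t F \leq n-1$ for all $t$, then $F$ is $s$-assignable for $s = \lfloor \frac1n \sum_t \deg_t F \rfloor$.
\end{itemize}
\end{lemma}
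\begin{proof}
(a) Assign values from $S$ to $\al_n, \al_{n-1}, \ldots, \al_1$ in turn, keeping the polynomial nonzero. When $\al_t$ is reached, at least $s+t$ values are unused, and at most $\deg_t F$ of them make the polynomial vanish identically.

(b) Rename the variables so that $\deg_t F$ is nondecreasing in $t$. If $\deg_t F \geq s+t$ for some $t$, then $s+t < n$, and the sum of the degrees is at least
\[
\begin{split}
(n-t+1)(s+t) &= n(s+1) + (t-1)(n-s-t)\\
&\geq n(s+1).
\end{split}
\]
This contradicts the choice of $s$, so (a) applies.
\end{proof}

The weakness of this argument is the last variable, which has only $s+1$ values to choose from. Our second criterion assigns many variables at once. It relies on the following linear version of Hall's theorem.

\begin{theorem}[Rado~\cite{Rado}]
\label{thm:rado}
Let $V_1,\ldots,V_m$ be subspaces of a finite-dimensional vector space such that $\dim \sum_{t \in J} V_t \geq |J|$ for all $J \subseteq [m]$. Then there are linearly independent vectors $v_t \in V_t$, $t \in [m]$.
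\end{theorem}

\begin{lemma}
\label{lem:basis}
Let $d \geq 1$ and $m \geq 2d$, and let $P_1,\ldots,P_m \in \K[x]$ be nonzero and of degree at most $d$. Suppose that for every $a \in \K$ there are at least $d$ indices $t$ with $P_t(a) \neq 0$. Then there exist $g_t \in \K[x]$ such that $P_1g_1,\ldots,P_mg_m$ form a basis of the space $V$ of polynomials of degree less than $m$.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm:rado} to the spaces $V_t$ of multiples of $P_t$ in $V$. Since $\dim V_t \geq m-d$, only sets $J$ with $|J| > m-d$ need to be checked. We show that $\sum_{t \in J} V_t = V$ for such $J$.

Fewer than $d$ indices lie outside $J$, so the $P_t$ with $t \in J$ have no common root. Fix $u \in J$. As $\K$ is infinite, some $\K$-linear combination $Q$ of these $P_t$ is nonzero at every root of $P_u$. Any $h \in V$ can therefore be written as $h = AQ + BP_u$ with $\deg A < d$. We have $\deg(AP_t) < 2d \leq m$ for all $t$, so $AQ \in \sum_{t \in J} V_t$. Then $BP_u = h - AQ$ has degree less than $m$ and lies in $V_u$.
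\end{proof}

Given $T \subseteq [n]$ and a $\K$-linear map $\varphi : \K[\al_t : t \notin T] \to \K$, we define $\varphi(F)$ by viewing $F$ as a polynomial in the variables $\al_t$, $t \in T$, and applying $\varphi$ to each coefficient.

\begin{lemma}
\label{lem:split}
Let $d \geq 1$ and suppose that $\deg_t F \leq d_t \leq d$ for all $t \in [n]$. Suppose that for some $T$ with $|T| \geq 2d$ and some $\varphi$ as above,
\[
\varphi(F) = \prod_{t \in T} P_t(\al_t), \qquad \deg P_t = d_t,
\]
and that for every $a \in \K$ there are at least $d$ indices $t \in T$ with $P_t(a) \neq 0$. Then $F$ is $0$-assignable.
\end{lemma}
\begin{proof}
We may take $T = [m]$. Let $g_1,\ldots,g_m$ be given by Lemma~\ref{lem:basis}, and put $G = F\prod_{t \in T} g_t(\al_t)$. Because $\deg P_t = d_t$, we have $\deg_t G \leq \deg(P_tg_t) < m$ for $t \in T$. Let
\[
\Alt(G) = \sum_{\sigma} \sgn(\sigma)\, G(\al_{\sigma(1)},\ldots,\al_{\sigma(m)},\al_{m+1},\ldots,\al_n),
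\]
where $\sigma$ runs over the permutations of $[m]$, and let $\Delta = \prod_{1 \leq t < u \leq m}(\al_u - \al_t)$.

The operator $\Alt$ sends $\prod_{t \in T}\al_t^{e_t}$ to $\det(\al_u^{e_t})_{t,u \in T}$. If all $e_t < m$, then this determinant is $0$ or $\pm\Delta$, in any characteristic. Hence
\begin{equation}
\label{eq:alt}
\Alt(G) = \Delta \cdot H(\al_{m+1},\ldots,\al_n),
\end{equation}
where $H$ is a signed sum of coefficients of $G$. In particular, $H$ has degree at most $d$ in each variable. Since $\varphi$ commutes with $\Alt$,
\[
\Delta \cdot \varphi(H) = \det\big((P_tg_t)(\al_u)\big)_{t,u \in T}.
\]
The right side is $\Delta$ times the determinant of the coefficient matrix of the basis $P_1g_1,\ldots,P_mg_m$. Thus $H \neq 0$.

Now let $|S| \geq n$. The polynomial $H$ has $n-m$ variables and $d \leq m$, so Lemma~\ref{lem:greedy}(a) gives distinct $a_{m+1},\ldots,a_n \in S$ at which $H$ is nonzero. Let $a_1,\ldots,a_m$ be any $m$ further distinct elements of $S$. By (\ref{eq:alt}), $\Alt(G)$ is nonzero at $(a_1,\ldots,a_n)$. So one of its terms is nonzero, and $F$ is nonzero at a rearrangement of this tuple.
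\end{proof}

\section{Smaller Fields for the GM-MDS Theorem}
\label{sec:main}

\subsection{Reduction to the Assignability of a Determinant}

Let $\bM$ satisfy the MDS Condition. By the generalized Hall's theorem of~\cite[Theorem 2]{DSY}, the sets $Z_i$ can be enlarged to $(k-1)$-subsets of $[n]$ that still satisfy (\ref{eq:mds}). We therefore assume from now on that $|Z_i| = k-1$ for all $i$. As in~\cite{DSY}, let
\[
f_i(x) = \prod_{t \in Z_i}(x - \al_t), \quad i \in [k],
\]
and let $D(\al_1,\ldots,\al_n)$ be the determinant of the $k \times k$ matrix whose rows list the coefficients of $f_1,\ldots,f_k$. Let $d_t$ be the number of sets $Z_i$ that contain $t$. Each row is at most linear in $\al_t$, and (\ref{eq:mds}) holds for $I = [k]$. Hence
\begin{equation}
\label{eq:deg}
\deg_t D \leq d_t \leq k-1, \qquad \sum_{t=1}^n d_t = k(k-1).
\end{equation}
We use the GM-MDS Theorem in the following algebraic form.

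\begin{theorem}[\cite{Lovett,YH}]
\label{thm:nonzero}
If the $(k-1)$-sets $Z_1,\ldots,Z_k$ satisfy (\ref{eq:mds}), then $D$ is a nonzero polynomial over every finite field.
\end{theorem}

\begin{lemma}
\label{lem:code}
If $D$ is $s$-assignable and $S \subseteq \fq \cup \{\infty\}$ has at least $n+s$ elements, then some $[n,k]_q$ RS code with evaluation points in $S$ has a generator matrix that fits $\bM$.
\end{lemma}
\begin{proof}
Identify the polynomials of degree less than $k$ with the forms of degree $k-1$ in $x$ and $y$, evaluated at $(a,1)$ for $a \in \fq$ and at $(1,0)$ for $a = \infty$. Put $\lambda_a = x - ay$ and $\lambda_\infty = y$.

Choose $\theta \in \K \setminus \fq$. The invertible substitution $(x,y) \mapsto (\theta x + y, x)$ turns $\lambda_a$ into a nonzero multiple of $x - a'y$, where $a' = 1/(a-\theta)$ and $\infty' = 0$. The map $a \mapsto a'$ is injective, so there are distinct $a_1,\ldots,a_n \in S$ with $D(a'_1,\ldots,a'_n) \neq 0$. The $k$ forms $\prod_{t \in Z_i}\lambda_{a_t}$ are then linearly independent. They have coefficients in $\fq$, and their values at $a_1,\ldots,a_n$ are the rows of the required matrix.
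\end{proof}

\subsection{A Bound for All Parameters}

\begin{theorem}
\label{thm:all}
Let $\bM$ satisfy the MDS Condition, let $r = n-k$, and let
\[
s = \left\lfloor \frac{(k-1)\min\{k,\ r(r-1)\}}{n} \right\rfloor.
\]
Then every $S \subseteq \fq \cup \{\infty\}$ with $|S| \geq n+s$ contains the evaluation points of an $[n,k]_q$ RS code with a generator matrix that fits $\bM$. In particular, such a code exists for every prime power $q \geq n-1+s$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:nonzero}, (\ref{eq:deg}), and Lemma~\ref{lem:greedy}(b), $D$ is $\lfloor k(k-1)/n \rfloor$-assignable.

For the other bound, call two columns $t \neq u$ \emph{disjoint} if every $Z_i$ contains $t$ or $u$. Setting $\al_t = \al_u$ then gives all the $f_i$ a common root, so $\al_t - \al_u$ divides $D$. Let $D'$ be obtained by dividing $D$ by one such factor for each disjoint pair.

Column $t$ of $\bM$ has $w_t = k - d_t$ ones, and each row has $r+1$ ones. So column $t$ is disjoint from at least $n-1-w_tr$ other columns, and
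\[
\deg_t D' \leq d_t - (n-1-w_tr) = (w_t-1)(r-1).
\]
Moreover, $\sum_t (w_t-1) = k(r+1)-n = r(k-1)$. By Lemma~\ref{lem:greedy}(b), $D'$ is $\lfloor (k-1)r(r-1)/n \rfloor$-assignable. So is $D$, because the removed factors do not vanish at distinct points. Lemma~\ref{lem:code} completes the proof.
\end{proof}

In the case $|Z_i \cap Z_{i'}| \leq 1$ treated in~\cite{DSY}, we have $n \geq k(k-1) - \binom{k}{2} = \binom{k}{2}$. Theorem~\ref{thm:all} thus lowers the bound in that case from $n+k-1$ to at most $n+1$.

\subsection{Merging Evaluation Points}

To apply Lemma~\ref{lem:split} we must make $D$ split. For $F \neq 0$ and $t \neq u$, let $\mult_{t,u}(F)$ be the largest $e$ such that $(\al_t-\al_u)^e$ divides $F$. To \emph{merge} $t$ into $u$ is to replace $F$ by the coefficient of $\xi^e$ in $F|_{\al_t = \al_u+\xi}$, where $e = \mult_{t,u}(F)$. The result is nonzero and does not involve $\al_t$.

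For fixed $e$, taking this coefficient is linear over the ring of polynomials that do not involve $\al_t$. For nonempty $Y \subseteq [n]$, let $J_Y$ be the ideal generated by the differences $\al_y - \al_{y'}$ with $y,y' \in Y$. Merging $t$ into $u$ has the following properties.
\begin{itemize}
\item \textbf{(M1)} A factor of $F$ that does not involve $\al_t$ remains a factor. If $t \notin Y$, then membership in a power of $J_Y$ is preserved.
\item \textbf{(M2)} The new degree in $\al_u$ is at most $\deg_t F + \deg_u F$. The degrees in the other variables do not increase.
\end{itemize}
To \emph{collapse} a sequence $(y_1,\ldots,y_b)$ of distinct indices is to merge $y_2,\ldots,y_b$, in this order, into its \emph{leader} $y_1$.
\begin{itemize}
\item \textbf{(M3)} If $Y = \{y_1,\ldots,y_b\}$ and $F \in J_Y^w$, then the exponents $e_2,\ldots,e_b$ of these merges sum to at least $w$.
\end{itemize}
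To see (M3), substitute $\al_{y_j} = \al_{y_1}+\xi_j$ for $j \geq 2$. Every monomial of $F$ then has total degree at least $w$ in the $\xi_j$. The collapsed polynomial, which is nonzero, is the coefficient of $\prod_j \xi_j^{e_j}$.

\begin{example}
Let $k=3$, $n=6$, $Z_1 = \{1,2\}$, $Z_2 = \{3,4\}$, and $Z_3 = \{5,6\}$. Merging $3$ into $1$ turns $D$ into
\[
\pm(\al_2-\al_4)(\al_5-\al_1)(\al_6-\al_1).
\]
The variables $\al_5$ and $\al_6$ have split off with a root at the leader $\al_1$, while $\al_2$ and $\al_4$ have no root there. Lemma~\ref{lem:split} asks for both effects: many variables must split off completely, and no root may be shared by almost all of them.
\end{example}

The source of such linear factors is the next lemma.

\begin{lemma}
\label{lem:order}
Let $\varnothing \neq Y \subseteq [n]$ and $v = \min_i |Z_i \cap Y|$. Then $D \in J_Y^{v(v+1)/2}$.
\end{lemma}
\begin{proof}
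Fix $u \in Y$ and expand the $f_i$ in powers of $x-\al_u$. This change of basis is unitriangular, so it does not change $D$. Each $f_i$ has at least $v$ factors $(x-\al_u)+(\al_u-\al_t)$ with $t \in Y$. Hence, for $0 \leq j < v$, all coefficients of $(x-\al_u)^j$ lie in $J_Y^{v-j}$. Every term of the determinant contains one entry from each of these $v$ columns.
\end{proof}

\subsection{The Optimal Field Size for Long Codes}

We need one probabilistic estimate. Let $X$ be the sum of a uniform sample of fixed size, drawn without replacement from a finite list of numbers in $[0,1]$. Then for every real $\lambda$,
\begin{equation}
\label{eq:mgf}
\E\, e^{\lambda X} \leq \exp\big((e^\lambda-1)\,\E X\big).
\end{equation}
For sampling with replacement this follows from $e^{\lambda z} \leq 1+(e^\lambda-1)z$ for $z \in [0,1]$. By Hoeffding~\cite[Theorem 4]{Hoeffding}, the expectation of a continuous convex function of the sum is no larger without replacement.

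\begin{theorem}
\label{thm:main}
Let $\bM$ satisfy the MDS Condition, and suppose that
\[
n \geq 20\,k^{5/3}(\ln k)^{1/3}.
\]
Then any $n$ distinct elements of $\fq \cup \{\infty\}$ can be ordered so that the $[n,k]_q$ RS code with these evaluation points has a generator matrix that fits $\bM$. In particular, such a code exists for every prime power $q \geq n-1$.
\end{theorem}
\begin{proof}
If $n > k(k-1)$, then Theorem~\ref{thm:all} applies with $s=0$. So let $n \leq k(k-1)$. By Lemma~\ref{lem:code} it suffices to show that $D$ is $0$-assignable. Put $L = \ln k$ and $\rho = (k-1)/n$. Our assumptions give
\begin{equation}
\label{eq:range}
8000k^5L \leq n^3 < k^6, \qquad k\rho \geq 1.
\end{equation}
It follows that $k > 8000L$. Hence $k > 5000$, $L > 8$, and $n \geq 20kL(k/L)^{2/3} > 100kL$.

Let $\pi = (\pi_1,\ldots,\pi_n)$ be a uniformly random ordering of $[n]$. We cut consecutive blocks $B_1,\ldots,B_h$ off the front of $\pi$. Their lengths $\ell_1,\ldots,\ell_h$ are chosen in Claim~1 and do not depend on $\pi$. Let $n_j = n - \ell_1 - \cdots - \ell_{j-1}$ be the number of entries left before $B_j$ is cut. We stop as soon as at most $100kL$ entries are left, so that $n_j > 100kL$ for all $j \leq h$.

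Let $F_0 = D$, which is nonzero by Theorem~\ref{thm:nonzero}. Let $F_j$ be obtained from $F_{j-1}$ by collapsing $B_j$, and let $u_j$ be the leader of $B_j$. For every index $t$ that comes after $B_j$ in $\pi$, put
\[
e_j(t) = \mult_{t,u_j}(F_j).
\]

\vskip 5pt
\noindent\textbf{Claim 1:} Given $\ell_1,\ldots,\ell_{j-1}$ with $n_j > 100kL$, there is an integer $\ell_j$ with $1 \leq \ell_j \leq n_j/(8k\rho)$ such that
\[
\E\, e_j(\pi_n) \geq \rho^2\ell_j\Big(1 - 9\sqrt{kL/n_j}\Big).
\]
\begin{proof}[Proof of Claim 1]
Let $b = \lfloor n_j/(8k\rho) \rfloor$ and $c = \rho b$. Since $n_j/(8k\rho) > 9$ and $k\rho \geq 1$, we have
\[
9 \leq b \leq n_j/8, \qquad c \geq n_j/(9k).
\]
Let $y_1,\ldots,y_b$ be the $b$ entries of $\pi$ that follow the first $j-1$ blocks. Put $Y = \{y_1,\ldots,y_b\}$ and $v = \min_i |Z_i \cap Y|$. For $1 \leq \ell < b$, let $F^{(\ell)}$ be obtained from $F_{j-1}$ by collapsing $(y_1,\ldots,y_\ell)$, and let
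\[
\mu_\ell = \E\, \mult_{\pi_n,y_1}(F^{(\ell)}).
\]
Thus $\mu_\ell$ is the value of $\E\, e_j(\pi_n)$ under the choice $\ell_j = \ell$.

The entries of $\pi$ up to $y_\ell$ determine $F^{(\ell)}$ and $y_1$. Given these entries, $y_{\ell+1}$ and $\pi_n$ have the same distribution. Therefore
\[
\mu_\ell = \E\, \mult_{y_{\ell+1},y_1}(F^{(\ell)}),
\]
which is the expected exponent of the $\ell$th merge in the collapse of $(y_1,\ldots,y_b)$. The earlier blocks are disjoint from $Y$, so $F_{j-1} \in J_Y^{v(v+1)/2}$ by Lemma~\ref{lem:order} and (M1). By (M3),
\begin{equation}
\label{eq:sum}
\sum_{\ell=1}^{b-1}\mu_\ell \geq \E\,\frac{v^2}{2} \geq c\,\E v - \frac{c^2}{2}.
\end{equation}

Unconditionally, $Y$ is a uniformly random $b$-subset of $[n]$, so $\E|Z_i \cap Y| = c$ for each $i$. For $\lambda > 0$, Jensen's inequality and (\ref{eq:mgf}) give
\[
e^{-\lambda \E v} \leq \sum_{i=1}^k \E\, e^{-\lambda|Z_i \cap Y|} \leq k\,e^{-c\lambda + c\lambda^2/2}.
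\]
Taking $\lambda = \sqrt{2L/c}$ yields $\E v \geq c - \sqrt{2cL}$.

Let $\eta = 9\sqrt{kL/n_j}$. Then $\sqrt{8L/c} \leq \eta < 1$, and (\ref{eq:sum}) gives
\[
\sum_{\ell=1}^{b-1}\mu_\ell \geq (1-\eta)\frac{\rho^2b^2}{2} \geq \sum_{\ell=1}^{b-1}(1-\eta)\rho^2\ell.
\]
So $\mu_\ell \geq (1-\eta)\rho^2\ell$ for some $\ell$, which we take as $\ell_j$.
\end{proof}

Let $N = n_{h+1}$, and let $U$ be the set of the last $N$ entries of $\pi$. Since $\ell_j \leq n_j/8$ for all $j$,
\begin{equation}
\label{eq:N}
87kL < N \leq 100kL.
\end{equation}
No leader and no element of $U$ is ever merged into another index. By (M1), each $(\al_t-\al_{u_j})^{e_j(t)}$ with $t \in U$ thus divides $F_h$. These factors are pairwise coprime, so
\begin{equation}
\label{eq:div}
\prod_{t \in U}\prod_{j=1}^h(\al_t-\al_{u_j})^{e_j(t)} \ \text{ divides } F_h.
\end{equation}
By (M2), $\deg_t F_h \leq d_t$ for $t \in U$. Hence
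\[
\delta(t) = d_t - \sum_{j=1}^h e_j(t)
\]
is a nonnegative integer. Let $T = \{t \in U : \delta(t) = 0\}$.

\vskip 5pt
\noindent\textbf{Claim 2:} With probability at least $0.12$, we have $|T| > 3N/4$.
\begin{proof}[Proof of Claim 2]
By (\ref{eq:deg}), $\E\, d_{\pi_n} = k\rho = \rho^2n + \rho$. Also, $\sum_j \ell_j = n-N$ and
\[
\sum_{j=1}^h \frac{\ell_j}{\sqrt{n_j}} \leq \sum_{i=1}^n \frac{1}{\sqrt{i}} \leq 2\sqrt{n}.
\]
When we sum Claim~1 over $j$, the main term $\rho^2 n$ cancels, and we get
\[
\E\,\delta(\pi_n) \leq \rho + \rho^2N + 18\rho^2\sqrt{kLn}.
\]
By (\ref{eq:range}) and (\ref{eq:N}), the three terms satisfy
\[
\begin{split}
\rho &\leq 1/(20k^{2/3}L^{1/3}) < 0.001,\\
\rho^2N &\leq \tfrac14(L/k)^{1/3} < 0.013,\\
18\rho^2\sqrt{kLn} &\leq 18\sqrt{k^5L/n^3} \leq 18/\sqrt{8000} < 0.202.
\end{split}
\]
Thus $\Pr[\delta(\pi_n) \geq 1] < 0.22$. The first $n-N$ entries of $\pi$ determine $U$ and $\delta$, and given these entries $\pi_n$ is uniform on $U$. So $\E|U \setminus T| < 0.22N$. By Markov's inequality, $|U \setminus T| \geq N/4$ has probability at most $0.88$.
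\end{proof}

\noindent\textbf{Claim 3:} With probability at least $0.99$, for every $j \in [h]$ fewer than $N/2$ elements $t \in U$ have $e_j(t) > 0$.
\begin{proof}[Proof of Claim 3]
Let $A_j$ be the set of all indices $t$ after $B_j$ with $e_j(t) > 0$, and let $W_j = \sum_{t \in B_j}d_t$. Each $t \in A_j$ contributes a different factor $\al_t-\al_{u_j}$ to $F_j$. Hence, by (M2),
\[
|A_j| \leq \deg_{u_j}F_j \leq W_j.
\]
We have $\E W_j = \ell_jk\rho \leq n_j/8$. Applying (\ref{eq:mgf}) to $W_j/k$ with $e^\lambda = 2$, and then Markov's inequality, we obtain
\[
\Pr[W_j \geq n_j/4] \leq (e/4)^{n_j/(8k)} \leq e^{-n_j/(24k)} \leq k^{-4}.
\]

Now fix the first $j$ blocks, which determine $A_j$, and suppose that $W_j < n_j/4$. As $n_{j+1} \geq 7n_j/8$, the set $A_j$ contains less than a third of the $n_{j+1}$ remaining indices. The set $U$ is a uniformly random $N$-subset of these indices. By (\ref{eq:mgf}) with $e^\lambda = 3/2$, the conditional probability that $|A_j \cap U| \geq N/2$ is at most
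\[
e^{N/6}(2/3)^{N/2} \leq e^{-N/30} \leq k^{-4}.
\]
Since $h \leq n < k^2$, the total probability of failure is at most $2k^{-2} < 0.01$.
\end{proof}

By Claims 2 and 3 we can fix an ordering $\pi$ for which both events occur. By (\ref{eq:N}), $|T| > 3N/4 \geq 2k$. Moreover, for every $j$, more than $N/4 \geq k$ elements $t \in T$ have $e_j(t) = 0$.

For $t \in T$, the factors in (\ref{eq:div}) account for the whole degree of $F_h$ in $\al_t$. Therefore
\[
F_h = C \cdot \prod_{t \in T}\prod_{j=1}^h(\al_t-\al_{u_j})^{e_j(t)},
\]
where $C$ is a nonzero polynomial in the variables outside $T$. Since $\K$ is infinite, we can give values to all variables outside $T$ so that $C$ takes a value $\gamma \neq 0$ and $\al_{u_1},\ldots,\al_{u_h}$ take distinct values $\beta_1,\ldots,\beta_h$.

Let $\varphi$ be the composition of the coefficient extractions that lead from $D$ to $F_h$ (with their exponents now fixed), this evaluation, and division by $\gamma$. These operations involve only variables outside $T$, so $\varphi$ is a linear map of the kind allowed in Lemma~\ref{lem:split}. We have
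\[
\varphi(D) = \prod_{t \in T}P_t(\al_t), \qquad P_t(x) = \prod_{j=1}^h(x-\beta_j)^{e_j(t)},
\]
and $\deg P_t = d_t$. As the $\beta_j$ are distinct, for every $a \in \K$ there are at least $k$ indices $t \in T$ with $P_t(a) \neq 0$. Lemma~\ref{lem:split} with $d = k-1$ shows that $D$ is $0$-assignable.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The field size $n+k-1$ in the GM-MDS Theorem can be lowered for all $n \geq k \geq 2$, and it can be lowered to $n-1$ once $n \geq 20k^{5/3}(\ln k)^{1/3}$. We have not optimized the constant $20$. With this constant, Theorem~\ref{thm:main} goes beyond Theorem~\ref{thm:all} only when $k > 8000\ln k$, so its gain is asymptotic.

We do not know whether $q \geq n-1$ suffices for all $n$ and $k$. At a constant rate $R$ our bound still exceeds it by about $R^2n$. The proof of Theorem~\ref{thm:main} also does not give an efficient way to find a good ordering of the evaluation points, and we leave this as a second open problem.

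\begin{thebibliography}{99}

\bibitem{DSY}
S.~H. Dau, W.~Song, and C.~Yuen, ``On the existence of MDS codes over small fields with constrained generator matrices,'' in \emph{Proc. IEEE ISIT}, 2014, pp. 1787--1791. arXiv:1401.3807.

\bibitem{Lovett}
S.~Lovett, ``MDS matrices over small fields: A proof of the GM-MDS conjecture,'' in \emph{Proc. IEEE FOCS}, 2018. arXiv:1803.02523.

\bibitem{YH}
H.~Yildiz and B.~Hassibi, ``Optimum linear codes with support-constrained generator matrices over small fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019. arXiv:1803.03752.

\bibitem{BGM}
J.~Brakensiek, S.~Gopi, and V.~Makam, ``Generic Reed-Solomon codes achieve list-decoding capacity,'' arXiv:2206.05256, 2022.

\bibitem{BDG}
J.~Brakensiek, M.~Dhar, and S.~Gopi, ``Generalized GM-MDS: Polynomial codes are higher order MDS,'' arXiv:2310.12888, 2023.

\bibitem{HYH}
B.~Han, H.~Yildiz, and B.~Hassibi, ``On codes with support-constrained parity checks,'' arXiv:2605.08644, 2026.

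\bibitem{HHYD}
W.~Halbawi, T.~Ho, H.~Yao, and I.~Duursma, ``Distributed Reed-Solomon codes for simple multiple access networks,'' in \emph{Proc. IEEE ISIT}, 2014.

\bibitem{GS}
G.~Greaves and J.~Syatriadi, ``Reed-Solomon codes over small fields with constrained generator matrices,'' arXiv:1808.06306, 2018.

\bibitem{SC}
W.~Song and K.~Cai, ``Generalized Reed-Solomon codes with sparsest and balanced generator matrices,'' arXiv:1801.02315, 2018.

\bibitem{CZ}
T.~Chen and X.~Zhang, ``Sparse and balanced MDS codes over small fields,'' arXiv:2011.05634, 2020.

\bibitem{Ball}
S.~Ball, ``On sets of vectors of a finite vector space in which every subset of basis size is a basis,'' \emph{J. Eur. Math. Soc.}, vol.~14, pp. 733--748, 2012.

\bibitem{CH}
B.~Chen and J.~Huang, ``On the MDS conjecture in even characteristic,'' arXiv:2610.28208, 2026.

\bibitem{ANR}
N.~Alon, M.~B. Nathanson, and I.~Ruzsa, ``The polynomial method and restricted sums of congruence classes,'' \emph{J. Number Theory}, vol.~56, pp. 404--417, 1996.

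\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{Rado}
R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, pp. 83--89, 1942.

\bibitem{Hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp. 13--30, 1963.

\end{thebibliography}

\end{document}
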